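\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}

\title{Bichromatic lines in the complex plane and in linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Payne proved that a set $P$ of red and blue points in the real plane, with colour classes differing in size by at most one, determines at least $|P|-1$ bichromatic lines unless it is collinear or a near-pencil.
We prove, without a computer, that this holds in the complex plane apart from exceptions with $11$ and $12$ points, which we identify.
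We also find the exact minimum number of bichromatic lines when at most $|P|-k$ points are collinear, for colour classes of any sizes at least $9k$.
Finally, we show that in an arbitrary linear space Payne's hypotheses force the number $m$ of bichromatic lines to satisfy $m+\sqrt m\geq |P|$, with equality precisely for dual affine planes of odd order.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of points, each coloured red or blue.
A line through two or more points of $P$ is \emph{bichromatic} if both colours occur on it, and \emph{monochromatic} otherwise.
We call $P$ \emph{balanced} if its colour classes differ in size by at most one, and a \emph{near-pencil} if some line contains all but exactly one of its points.

Kleitman and Pinchasi~\cite{KP} conjectured that a balanced set in the real plane with neither colour class collinear determines at least $|P|-1$ bichromatic lines, and they obtained the bound $|P|-3$.
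Purdy and Smith~\cite{PS} confirmed the conjecture when the larger class has at least $79$ points.
Payne~\cite{Payne} settled it completely, in the following stronger form.

\begin{theorem}[Payne]\label{payne}
A balanced set $P$ in the real plane that is neither collinear nor a near-pencil determines at least $|P|-1$ bichromatic lines.
\end{theorem}

The proof uses Melchior's Inequality, which is false over the complex numbers, and treats the small cases by linear programming on a computer.
We strengthen Theorem~\ref{payne} in three ways.

The first concerns the complex projective plane.
Let $\omega$ be a primitive cube root of unity.
The nine lines given by $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ meet in a set $H$ of twelve points, each on three of the lines.
This is the \emph{dual Hesse configuration}.
It splits into four \emph{triangles}, namely the three coordinate points and the sets $\{(1:\omega^i:\omega^j) : i+j\equiv c \pmod 3\}$ for $c=0,1,2$.
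Each of the nine lines contains one vertex of each triangle.
Colour two triangles red and two blue.
A set is \emph{exceptional} if it is projectively equivalent to $H$ with such a colouring, possibly with one point deleted.
Exceptional sets determine just nine bichromatic lines.

\begin{theorem}\label{complexthm}
Let $P$ be a balanced set in the complex projective plane that is not collinear, a near-pencil or exceptional.
Then $P$ determines at least $|P|-1$ bichromatic lines.
If $|P|\geq 20$, equality is possible only when $|P|-2$ points are collinear.
\end{theorem}

No exceptional set is real, since its nine lines would violate the dual Sylvester--Gallai Theorem.
Thus Theorem~\ref{complexthm} contains Theorem~\ref{payne}, and our proof needs no computer.

The second result improves the bound itself and drops the assumption of balance.
Kelly and Moser~\cite{KM} showed that $N$ uncoloured points in the real plane with at most $N-k$ collinear determine at least $kN-O(k^2)$ lines, once $N$ is at least a constant times $k^2$.
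For $n$ points of each colour, Theran~\cite{Theran} proved a bichromatic analogue with an unspecified constant factor.
Purdy and Smith~\cite{PS} showed that at least a quarter of the lines are bichromatic, which with the Kelly--Moser bound gives about $kn/2$ bichromatic lines.
We determine the exact value in a linear range of $k$.
Write $x_+=\max\{x,0\}$.

\begin{theorem}\label{kthm}
Let $k\geq1$, $d\geq 0$ and $B\geq 9k$ be integers.
Let $P$ consist of $B+d$ red and $B$ blue points in the complex projective plane, with at most $|P|-k$ collinear.
Then $P$ determines at least
\[
F(k)=kB-\binom k2-\floor{\frac{(k-d)_+^2}{4}}+1
\]
bichromatic lines.
For all such $k$, $d$ and $B$, this bound is attained in the real plane.
\end{theorem}

For $d\leq1$ we have $F(2)=|P|-1$, the bound of Theorem~\ref{payne}.
With $n$ points of each colour the next values are $F(3)=3n-4$ and $F(4)=4n-9$.

The third result uses no geometry at all.
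A \emph{linear space} is a finite set of points with a family of subsets of size at least two, called lines, such that any two points lie on exactly one line.
Finite point sets over any field are examples.
The de Bruijn--Erd\H os Theorem~\cite{BE} says that a non-collinear linear space has at least as many lines as points.
Meshulam~\cite{Meshulam} proved a coloured version, which gives $|P|/2$ bichromatic lines for two colour classes of equal size.
Excluding near-pencils nearly doubles this.

\begin{theorem}\label{linearthm}
Let $P$ be a balanced linear space that is neither collinear nor a near-pencil.
Then the number $m$ of bichromatic lines satisfies
\[
m+\sqrt m\geq |P| \enspace.
\]
Equality holds if and only if the points of $P$ and the bichromatic lines are, respectively, the lines and the points of an affine plane of odd order, with half of the parallel classes red and the other half blue.
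\end{theorem}

So for each odd prime power $q$ there is an example with $q^2+q$ points and $q^2$ bichromatic lines, and $H$ is the case $q=3$.
Comments in the arXiv source file of~\cite{Payne} point out that the Kleitman--Pinchasi Conjecture fails for a linear space with twelve points.
They ask whether there are infinitely many such examples, and whether Meshulam's bound can be improved when no colour class is collinear.
Theorem~\ref{linearthm} answers the first question, and the second for two colours.

\section{Preliminaries}

Throughout, $P$ has $R$ red and $B$ blue points with $R\geq B$.
We put $N=R+B$ and $d=R-B$, and we write $n=R$ when $P$ is balanced.
The number of bichromatic lines is $m$.
A line $L$ has \emph{type} $(r,b)$ if it contains exactly $r$ red and $b$ blue points, and then $|L|=r+b$.

In this section and the next, $P$ is any linear space.
The first two lemmas are essentially Payne's~\cite{Payne}, who builds on~\cite{KP}.
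We include proofs to show that they hold in this generality.

\begin{lemma}\label{count}
Suppose $L$ has type $(r,b)$ and misses at least $i$ red and at least $j$ blue points.
Then at least $rj-\binom j2$ other bichromatic lines meet $L$ in a red point, and at least $bi-\binom i2$ meet it in a blue point.
Hence
\[
m\geq \varepsilon+rj-\binom j2+bi-\binom i2 \enspace,
\]
where $\varepsilon=1$ if $L$ is bichromatic and $\varepsilon=0$ otherwise.
\end{lemma}

\begin{proof}
Each of $j$ blue points off $L$ is joined to the red points of $L$ by $r$ distinct lines, and any two of the $j$ points share at most one such line.
This gives the first count, and the second is symmetric.
No other line meets $L$ twice, so the two families are disjoint.
\end{proof}

Call $P$ \emph{deficient} if it is balanced, is neither collinear nor a near-pencil, and has $m\leq N-2$.

\begin{lemma}\label{short}
Every line of a deficient set has at most $n-1$ points.
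\end{lemma}

\begin{proof}
Suppose $L$ has type $(r,b)$ with $r+b\geq n$, and misses exactly $r'$ red and $b'$ blue points.
Then $r'+b'\geq2$, $b\geq r'$ and $r\geq b'+d$.
Apply Lemma~\ref{count} with $i=\min\{r',2\}$ and $j=\min\{b',2\}$.
\begin{itemize}
\item If $r',b'\geq2$, then $m\geq 1+(2r-1)+(2b-1)\geq 2n-1$.
\item If $r'=b'=1$, then $m\geq 1+r+b=N-1$.
\item If $r'=0$ and $b'\geq2$, then $m\geq 2n-1$.
\item If $r'=1$ and $b'\geq2$, then $m\geq 1+(2n-3)+b\geq 2n-1$.
\item If $r'\geq2$ and $b'=0$, then $\varepsilon\geq d$, so $m\geq d+2B-1=N-1$.
\item If $r'\geq2$ and $b'=1$, then $m\geq 1+r+(2B-3)\geq N-1$.
\end{itemize}
Each case contradicts $m\leq N-2$.
\end{proof}

\begin{lemma}\label{twoK}
If $P$ is deficient and its largest bichromatic line has $K$ points, then $m\geq 2K$.
\end{lemma}

\begin{proof}
If $K\leq3$, each bichromatic line contains at most $K-1$ red--blue pairs.
Lemma~\ref{short} gives $RB\geq K(K+1)$, so $m\geq 6\geq2K$.

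Let $K\geq4$, and let $L$ be a bichromatic line of type $(r,b)$ with $r+b=K$.
By Lemma~\ref{short}, $L$ misses at least $b+1$ red and at least $r$ blue points.
Lemma~\ref{count} with $i=b$ and $j=r$ gives $m\geq 1+\binom{r+1}2+\binom{b+1}2$.
This is at least $2K$ unless $r=b=2$.

In that case $L$ misses at least three red points.
If they all lie on one line through a blue point of $L$, then the other blue point of $L$ needs at least three lines to reach them.
Otherwise each blue point of $L$ needs at least two.
So at least four bichromatic lines meet $L$ in a blue point, and $m\geq 1+3+4=2K$.
\end{proof}

\section{Linear spaces}

We bound the average size of a bichromatic line from both sides.
The tool is a weighted form of the standard Cauchy--Schwarz argument for sets with small intersections, known with unit weights as Corr\'adi's Lemma or the Johnson bound.
In this section all sums over $L$ or $L'$ run over the bichromatic lines.

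\begin{lemma}\label{weights}
For any weights $\lambda_L\geq0$,
\[
\frac1N\Big(\sum_L\lambda_L|L|\Big)^2\leq\Big(\sum_L\lambda_L\Big)^2+\sum_L\lambda_L^2(|L|-1) \enspace.
\]
If equality holds with all weights equal to $1$, then any two bichromatic lines meet, and all points lie on the same number of bichromatic lines.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the left side is at most
\[
\sum_{p\in P}\Big(\sum_{L\ni p}\lambda_L\Big)^2=\sum_{L,L'}\lambda_L\lambda_{L'}|L\cap L'| \enspace.
\]
Now use $|L\cap L'|\leq1$ for $L\neq L'$.
The equality conditions are those of these two steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linearthm}]
Since $P$ is not collinear, $m\geq2$.
If $m\geq N-1$ the inequality is strict, so suppose that $P$ is deficient.
Put $\Delta=N-m\geq2$ and $S_t=\sum_L|L|^t$.
Let $\mu=S_1/m$ be the average size of a bichromatic line, and let
\[
V=\sum_L(|L|-\mu)^2=S_2-m\mu^2 \enspace.
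\]
By Lemma~\ref{twoK}, $|L|+\mu\leq m$ for every bichromatic line $L$.
Since $\sum_L(|L|-\mu)=0$, it follows that
\[
S_3-\mu S_2=\sum_L(|L|-\mu)(|L|^2-\mu^2)=\sum_L(|L|-\mu)^2(|L|+\mu)\leq mV \enspace.
\]
Apply Lemma~\ref{weights} with $\lambda_L=|L|$.
As $S_1^2=m(S_2-V)$, the terms in $V$ cancel and we obtain
\begin{equation}\label{second}
\frac{S_2^2}{N}\leq S_1^2+S_3-S_2\leq (m+\mu-1)S_2 \enspace.
\end{equation}
A line of type $(r,b)$ has $|L|^2\geq4rb$, and each red--blue pair lies on one line.
Hence $S_2\geq4RB\geq N^2-1$, and \eqref{second} gives $\mu\geq\Delta+1-1/N$.
Thus $S_1\geq m(\Delta+1)-m/N$.
Since $S_1$ is an integer and $m<N$, in fact
\begin{equation}\label{mean}
\mu\geq\Delta+1 \enspace.
\end{equation}

Next apply Lemma~\ref{weights} with unit weights, to get $m\mu^2/(m+\mu-1)\leq N$.
The left side is strictly increasing in $\mu$, so \eqref{mean} yields $m(\Delta+1)^2\leq N^2$.
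Therefore
\[
0\leq(m+\Delta)^2-m(\Delta+1)^2=(m-1)(m-\Delta^2) \enspace,
\]
and $\Delta\leq\sqrt m$, as required.

Suppose equality holds, and put $q=\Delta$.
Then $m=q^2$, $N=q^2+q$ and $\mu=q+1$, and Lemma~\ref{weights} is tight for unit weights.
So any two bichromatic lines meet, and every point lies on $m\mu/N=q$ of them.
The dual structure has $q^2$ points and blocks of size $q$, with each pair of points in exactly one block.
That is, it is an affine plane of order $q$.
Every red block meets every blue block, so each of the $q+1$ parallel classes has a single colour.
Since $N$ is even we have $R=B$, so half of the classes are red and $q$ is odd.

Conversely, take the dual of an affine plane of odd order $q$ coloured in this way, and make each parallel class a further, monochromatic, line.
The result is a balanced linear space with $N=q^2+q$ and $m=q^2$.
\end{proof}

\section{Large point sets}

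From now on $P$ lies in the complex projective plane.
We use the following inequality of Langer~\cite[Proposition 11.3.1]{Langer}, in the form given by de Zeeuw~\cite[Theorem 1.1]{dZ}.

\begin{theorem}[Langer's Inequality]\label{langer}
If at most $2N/3$ points of $P$ are collinear, then the sum of $|L|$ over all lines $L$ containing at least two points of $P$ is at least $N(N+3)/3$.
\end{theorem}

We combine it with the comparison of monochromatic and bichromatic pairs used in~\cite{PP,KP,PS}.
Annor~\cite{Annor} combined these same two tools to obtain a linear bound on nearly balanced lines with at most four points.
Define the \emph{cost} of a line of type $(r,b)$ to be
\[
(r+b-4)(r+b-6)+4(r-b)^2 \enspace.
\]
Costs are non-negative, because the first term is negative only when $r+b=5$, and then it equals $-1$ while $r\neq b$.

\begin{proposition}\label{budget}
If at most $2N/3$ points of $P$ are collinear, then the total cost of the bichromatic lines is at most
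\[
W=24m-\frac{2N^2+30N-12d^2}{3} \enspace.
\]
In particular, $m\geq (N^2+15N-6d^2)/36$.
\end{proposition}

\begin{proof}
Let $S_1$, $S_2$ and $E$ be the sums of $r+b$, $(r+b)^2$ and $(r-b)^2$ over the bichromatic lines.
The sum of $rb$ is $RB$, so $S_2=N^2-d^2+E$.
Subtracting the number of ordered pairs of different colours from the number of ordered pairs of the same colour gives
\[
d^2-N=E-S_1+\sum_M|M|(|M|-1) \enspace,
\]
where $M$ runs over the monochromatic lines.
Hence $\sum_M|M|\leq S_1-E-N+d^2$, and Theorem~\ref{langer} implies $2S_1-E\geq N^2/3+2N-d^2$.
The total cost is therefore
\[
S_2-10S_1+24m+4E=N^2-d^2+24m-5(2S_1-E)\leq W \enspace.
\]
The last claim is the inequality $W\geq0$.
\end{proof}

For balanced sets in the real plane, the leading term $N^2/36$ also follows by combining~\cite{PS} with~\cite[Theorem 2.1]{dZ}.
We will need the exact form above, which is tight for $H$.
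As in~\cite{dZ}, sets with a very long line are treated separately.

\begin{lemma}\label{longline}
The function $F(t)$ is strictly increasing on the integers $1\leq t\leq2B/3$.
If $t$ is in this range and some line misses exactly $t$ points of $P$, then $m\geq F(t)$.
\end{lemma}

\begin{proof}
In this range $F(t)-F(t-1)\geq B-(t-1)-t/2>0$.
Suppose the line misses $i$ red and $j$ blue points, with $i+j=t$.
It is bichromatic because $t<B$, so Lemma~\ref{count} gives
\begin{equation}\label{exact}
\begin{split}
m&\geq 1+(R-i)j-\binom j2+(B-j)i-\binom i2\\
&=1+tB-\binom t2-j(t-d-j) \enspace.
\end{split}
\end{equation}
The maximum of $j(t-d-j)$ over the integers $0\leq j\leq t$ is $\floor{(t-d)_+^2/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kthm}]
If some line misses $t\leq2B/3$ points, then $t\geq k$ and Lemma~\ref{longline} gives $m\geq F(t)\geq F(k)$.
So assume that every line misses at least $u=\lceil 2B/3\rceil$ points of $P$.
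Note that $u\leq B-1$.

We claim that there is a set $Q\subseteq P$, consisting of all the blue points and $B$ red points, such that every line misses at least $u$ points of $Q$.
Start with any choice of $B$ red points, and suppose a line $L$ misses fewer than $u$ points of $Q$.
Then $Q$ has a red point on $L$, and $P\setminus Q$ has a point off $L$, necessarily red.
Exchange the two, and repeat until $L$ misses exactly $u$ points of $Q$.
Every other line then misses at least $2B-u-1\geq u$ points of $Q\cap L$.
This proves the claim.

At most two thirds of the points of $Q$ are collinear, so Proposition~\ref{budget} applied to $Q$ gives
\[
m\geq\frac{B^2}{9}+\frac{5B}{6}\geq kB+1\geq F(k) \enspace.
\]

For the construction, choose $j\in\{0,\ldots,k\}$ to maximise $j(k-d-j)$, and put $i=k-j$.
Take the points $(x,x^2)$ for $x=1,\ldots,k$, colouring the first $i$ red and the others blue.
The slopes of the lines joining them lie in $\{3,\ldots,2k-1\}$.
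For each $s$ in this set add the point at infinity with slope $s$, coloured blue if $s\leq2i$ and red otherwise.
Since $B\geq 9k$, we may add further real points on the line at infinity $L$ until the colour classes have sizes $B+d$ and $B$.

Two red points of the parabola are collinear with a blue point of $L$, two blue points are collinear with a red point of $L$, and no three points of the parabola are collinear.
So both counts in Lemma~\ref{count} are exact.
Every bichromatic line passes through a point of $P\cap L$, so \eqref{exact} holds with equality for $t=k$, and $m=F(k)$.
A projective transformation moves all the points into the Euclidean plane.
\end{proof}

We can now prove Theorem~\ref{complexthm} for large sets.

\begin{proposition}\label{large}
A deficient set in the complex projective plane has $N\leq17$.
If $P$ is balanced and is neither collinear nor a near-pencil, $N\geq20$ and $m=N-1$, then $N-2$ points of $P$ are collinear.
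\end{proposition}

\begin{proof}
By Lemma~\ref{short}, Proposition~\ref{budget} applies to a deficient set.
It gives $N^2-21N+72-6d^2\leq0$, and so $N\leq17$.

For the second claim, $N^2+15N-6>36(N-1)$ when $N\geq20$.
By Proposition~\ref{budget}, some line misses $t<N/3$ points.
Then $2\leq t\leq2B/3$, and $F(t)\leq m=F(2)$ forces $t=2$ by Lemma~\ref{longline}.
\end{proof}

\section{Small minimal counterexamples}

It remains to show that every deficient set in the complex projective plane is exceptional.
We need two facts about $H$.
The first amounts to the classical uniqueness of the Hesse configuration.

\begin{lemma}\label{unique}
If six red and six blue points determine exactly nine bichromatic lines, then they form an exceptional set.
\end{lemma}

\begin{proof}
Such a set is neither collinear nor a near-pencil, so it is a case of equality in Theorem~\ref{linearthm}.
Thus it splits into two red and two blue triples.
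Any two points in different triples lie on one of the nine lines, each of these lines contains one point of each triple, and any two of them meet in a point of the set.

If all four triples were collinear, the sum in Theorem~\ref{langer} would be $36+12<60$.
So we may take one triple to be the three coordinate points.
The nine lines are then $y=\alpha z$, $z=\beta x$ and $x=\gamma y$, where $\alpha$, $\beta$ and $\gamma$ range over three-element sets $A_1$, $A_2$ and $A_3$ of non-zero numbers.
Lines of the first two kinds meet on a line of the third kind, so $A_1A_2\subseteq A_3^{-1}$.
Rescale the coordinates so that $1\in A_1\cap A_2$.
Then $A_1=A_2=A_3^{-1}$, and this set is closed under multiplication.
Hence all three sets equal $\{1,\omega,\omega^2\}$.
\end{proof}

\begin{lemma}\label{extend}
Colour two triangles of $H$ blue, and let $p\notin H$.
The lines joining $p$ to the six blue points include at least three that are not among the nine lines of $H$.
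\end{lemma}

\begin{proof}
A line outside the nine contains at most two blue points, and if it contains two then it is a side of a blue triangle.
Also $p$ lies on at most one of the nine lines.
So the lemma can fail only if $p$ lies on one of the nine, say $\ell$, and on the side of each blue triangle opposite to its vertex on $\ell$.

Permuting the coordinates and multiplying them by powers of $\omega$ permutes the triangles and acts transitively on the nine lines.
So we may assume that $\ell$ is $y=z$.
Exchanging $y$ and $z$ swaps the two vertices off $\ell$ in each triangle.
The side joining them therefore passes through $(0:1:-1)$.
Thus $p=(0:1:-1)$, which is not on $\ell$.
\end{proof}

Suppose now that $P$ is a smallest deficient set that is not exceptional.
By Lemma~\ref{short}, $n\geq3$.
The next reduction follows~\cite{KP,Payne}, with an extra step for the exceptional sets.

\begin{lemma}\label{reduce}
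Every bichromatic line of $P$ has at least two red points.
If $d=0$, it also has at least two blue points.
\end{lemma}

\begin{proof}
The second claim follows from the first by exchanging the colours.
Suppose $p$ is the only red point of some bichromatic line.
Then $P'=P\setminus\{p\}$ is balanced and has at most $|P'|-2$ bichromatic lines.
At most $n-1\leq|P'|-2$ of its points are collinear, so it is deficient, and by minimality it is exceptional.

We may therefore assume that $P'$ is $H$, or $H$ without one red point.
Since $P$ is not exceptional, $p\notin H$.
Lemma~\ref{extend} now gives $m\geq12\geq N-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{complexthm}]
By Proposition~\ref{large}, it suffices to rule out the minimal counterexample $P$ for $N\leq17$.
In what follows, `line' means bichromatic line, and $s_{r,b}$ is the number of lines of type $(r,b)$.
We use Lemmas~\ref{short} and~\ref{reduce} throughout.

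These two lemmas leave no possible type when $N\leq6$ or $N=8$.
If $N=7$, every line has type $(2,1)$, so $m=6=N-1$.
If $N=9$, each of the four blue points lies on a line with an odd number of red points, which must have type $(3,1)$.
These four lines contain twelve distinct red pairs, but there are only ten.
If $N=10$, every line has type $(2,2)$, although $4$ does not divide $RB=25$.
If $N=12$, every line contains at least four of the $36$ red--blue pairs, so $m\leq9$.
Theorem~\ref{linearthm} gives $m=9$, and $P$ is exceptional by Lemma~\ref{unique}.

For the other cases, define the \emph{excess} of a line of type $(r,b)$ to be $rb-4$.
The total excess is $X=RB-4m$, and the total cost is at most $W$.
Theorem~\ref{linearthm} (for $N=11$) and Proposition~\ref{budget} (for $N\geq13$) leave the following possibilities.
\[
\begin{array}{c|rrrrrrr}
N&11&13&13&14&15&16&17\\ \hline
m&9&10&11&12&13&14&15\\
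\floor W&29&1&25&17&16&5&1\\
X&-6&2&-2&1&4&8&12
\end{array}
\]
Lines have at most seven points, except that eight are allowed when $N=17$.
A line with eight points costs at least $8$, so it cannot occur there either.
The remaining types with $r\geq2$ and cost at most $29$ are as follows.
\[
\begin{array}{c|ccccccc}
\text{type}&(2,1)&(3,1)&(2,2)&(2,3),(3,2)&(3,3)&(2,4),(4,2)&(3,4),(4,3)\\ \hline
\text{cost}&7&16&0&3&0&16&7\\
\text{excess}&-2&-1&0&2&5&4&8
\end{array}
\]

If $\floor W=1$, only the types $(2,2)$ and $(3,3)$ occur, so $5$ divides $X$.
This excludes $(N,m)=(13,10)$ and $N=17$.
If $N=16$, there is at most one line of another type, and it has excess $2$.
So $X\equiv0$ or $2\pmod5$, whereas $X=8$.
If $N=14$, every line has $b\geq2$, so its excess is $0$ or at least $2$, whereas $X=1$.
Three cases remain.

\medskip\noindent\emph{The case $N=13$, $m=11$.}
There are seven red points, so each of the six blue points lies on a line with $r$ odd.
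Such a line has type $(3,1)$, $(3,2)$ or $(3,3)$, and in the last two cases its excess is at least $b$.
Hence
\[
-2=X\geq(6-s_{3,1})-s_{3,1}-2s_{2,1} \enspace.
\]
So $s_{2,1}+s_{3,1}\geq4$, and the total cost is at least $28>W$.

\medskip\noindent\emph{The case $N=15$.}
There are seven blue points, so each of the eight red points lies on a line with $b$ odd.
Suppose some line has cost $16$.
Then all other lines have cost $0$.
As $X=4$, either the line has type $(3,1)$ and $s_{3,3}=1$, or it has type $(2,4)$ or $(4,2)$ and $s_{3,3}=0$.
In both cases the lines with $b$ odd cover at most six red points, a contradiction.

So no line has cost $16$.
The lines with $b=3$ cover at least $8-2s_{2,1}$ red points.
Each of them has excess at least $r$, with equality only for type $(2,3)$.
Hence
\begin{equation}\label{fifteen}
4=X\geq(8-2s_{2,1})-2s_{2,1} \enspace,
\end{equation}
and $s_{2,1}\geq1$.
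The cost bound gives $s_{2,1}\leq2$.
If $s_{2,1}=2$, all other lines have cost $0$, and $4=X=5s_{3,3}-4$ is impossible.

Thus $s_{2,1}=1$ and \eqref{fifteen} is tight.
This forces $s_{2,3}=3$, with all remaining lines of type $(2,2)$.
Every blue point now lies on four lines, and every red point on at least three.
A line of type $(2,3)$ therefore meets at least $3\cdot3+2\cdot2=13$ other lines, contradicting $m=13$.

\medskip\noindent\emph{The case $N=11$.}
Lines have at most five points, so only type $(3,1)$ has odd excess.
Since $X$ is even and two such lines would cost $32$, we have $s_{3,1}=0$.
If $f$ lines have five points, then $X=-6$ gives $s_{2,1}=3+f$, and the total cost is $21+10f$.
So $f=0$, $s_{2,1}=3$ and $s_{2,2}=6$.

This is the configuration that Payne~\cite{Payne} shows to be impossible over the reals.
We show that over the complex numbers it is exceptional.
Each blue point lies on three lines.
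Each of the six red points lies on an odd number of the three lines of type $(2,1)$, hence on exactly one of them, and so on three lines in all.
It follows that a line of type $(2,2)$ meets all eight other lines in points of $P$, while a line of type $(2,1)$ meets only the six lines of type $(2,2)$ in points of $P$.

Dualising gives nine points with eleven collinear triples.
Together with the triple dual to the lines of type $(2,1)$, these cover every pair once, so they form the affine plane of order $3$.
Label the nine points $p_{u,v}$ with $u,v\in\mathbb Z_3$, so that the extra triple is $v=2$.
The triples $v=0$ and $v=1$ are collinear.
Whenever $\{u,u',u''\}=\mathbb Z_3$, the point $p_{u'',2}$ is the intersection of $\overline{p_{u,0}p_{u',1}}$ and $\overline{p_{u',0}p_{u,1}}$.
By Pappus's Theorem, the triple $v=2$ is also collinear.

Thus the three lines of type $(2,1)$ pass through a common point $p\notin P$.
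They cover all the red points, so adding $p$ as a blue point creates no new bichromatic line.
By Lemma~\ref{unique}, $P\cup\{p\}$ is exceptional.
Hence so is $P$, a contradiction.
\end{proof}

\end{document}
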